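\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eu}{\mathsf{e}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}

\begin{document}
\begin{center}
{\bf {\LARGE Fibers of symplectic resolutions determine the singularities}}
\end{center}
\begin{center}
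Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
We show that, in every dimension, the scheme-theoretic fiber of a projective symplectic resolution determines the singularity below it up to a smooth factor. The fiber is regarded as an abstract scheme and need not be Lagrangian. The corresponding statement for reduced fibers is false in general. We prove it for a large class of resolutions, which includes the Slodowy slices to all even nilpotent elements and all Slodowy slices of type $\mathbf{A}$.
\end{abstract}

\section{Introduction}\label{1}
All varieties below are complex, and all symplectic resolutions are projective.

A Du Val singularity can be read off from the exceptional curves of its minimal resolution. Yamagishi \cite{Y} proposed to recognize symplectic singularities \cite{Bea} of higher dimension in the same way. He proved that a four-dimensional singularity is determined by its fiber whenever this fiber is one of the surfaces that occur over $\mathrm{Hilb}^2(\Gamma)$, where $\Gamma$ has an ADE-singularity. His proof glues the formal neighborhoods of the components, each of which is $\PP^1\times\PP^1$ or the second Hirzebruch surface. Other related results concern contractible Lagrangian projective spaces \cite{CMSB,AV} and isolated singularities \cite{LL}.

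Our main result (Theorem \ref{thm:main}) imposes no condition on the dimension or on the shape of the fiber: {\em if two symplectic resolutions have isomorphic scheme-theoretic fibers, then the two singularities are analytically isomorphic up to a smooth factor.} The isomorphism of the fibers is not required to respect any form or any group action.

The scheme structure cannot be forgotten in general, since $\PP^3$ is the reduced fiber of two different singularities of the same dimension (Section \ref{4}). We show that it can be forgotten for a resolution with a conical action of weight one, provided that the fiber is connected in codimension one or that the second resolution also has such an action (Theorem \ref{thm:reduced}). In particular, a Slodowy slice to an even nilpotent element, or any Slodowy slice of type $\mathbf{A}$, is determined by its reduced Springer fiber among all singularities of its dimension (Theorem \ref{thm:slice}). The sub-subregular case is the main theorem of \cite{Y}. We do not know whether every reduced {\em Lagrangian} fiber determines its singularity.

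We use the recent proof of Kaledin's conjecture by Xu and Zhuang \cite{XZ2}, which followed the work of Namikawa and Odaka \cite{NO}. It allows us to assume that the singularity is a cone. The functions on a cone are the functions on the open Bia\l ynicki-Birula cell of the resolution that have no pole along the cells of codimension one. We join each of the latter cells to the open cell by a chain of rational curves in the fiber. Such a chain forces the same regularity condition in any other symplectic variety of the same dimension that contains the fiber. This yields an inequality between normalized volumes, and the uniqueness of the minimizer \cite{XZ1} turns it into an isomorphism.

The chains are constructed in Section \ref{2}. Section \ref{3} compares two neighborhoods of one fiber and proves the main theorem. Reduced fibers and Slodowy slices are the subject of Section \ref{4}.

\section{Boundary divisors of conical resolutions}\label{2}
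A {\em conical resolution of weight} $\ell>0$ is a symplectic resolution $Y\to X=\Spec R$ with a $\C^*$-action $\lambda$ such that $R=\bigoplus_{m\ge0}R_m$, $R_0=\C$, and the symplectic form $\omega$ has weight $\ell$. Here a function or form $\eta$ has weight $\wt\eta=j$ if $\lambda(t)^*\eta=t^j\eta$. We put $\dim Y=2n$. We write $\eu$ for the vector field generating $\lambda$, and $H_f$ for the Hamiltonian vector field of $f$. The reduced fiber $F$ over the vertex consists of the points that have a limit as $t\to\infty$.

Near a fixed point there are homogeneous analytic Darboux coordinates, and the weights of two dual coordinates add up to $\ell$. Taking limits as $t\to0$ decomposes $Y$ into {\em cells}, which are affine bundles over the components of the fixed locus \cite{BB}. The codimension of a cell is the number of coordinates of negative weight. We denote the open cell by $U\to Z$, and call the closures of the cells of codimension one {\em boundary divisors}. If $\nu_D$ is the order along $D$, then
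\begin{equation}\label{eq:R}
R=\{f\in\cO(U)\mid\nu_D(f)\ge0\text{ for every boundary divisor }D\}.
\end{equation}

We freely use three standard facts (see \cite{K,N}). A symplectic resolution is semismall. Over a general point of a leaf of codimension two, it is locally the product of a minimal ADE-resolution and a manifold. An action of a connected group on $X$ lifts to it.

\subsection{Weightings and handles}\label{2.1}
The following is a special case of the weightings of \cite{LM}.

\begin{dfn}
A {\bf weighting} along a submanifold $L$ of a $2n$-dimensional manifold $M$ is a filtration by ideals $\cI_m$ of the following local form. There are coordinates $y_j$ with integral orders $0\le d_j\le\ell$ such that $\sum d_j=n\ell$, the submanifold $L$ is cut out by the coordinates of positive order, and $\cI_m$ is generated by the monomials of order at least $m$.
\end{dfn}

The ideals $\cI_1,\dots,\cI_\ell$ determine the weighting. We write $w$ for the order, and extend it to forms by $w(dy_j)=d_j$. Set $\cA=\bigoplus\cI_m/\cI_{m+1}$, and let $\cB\subset\cA$ be the subalgebra generated in degrees less than $\ell$. The {\em normal cone} $\Spec\cA$ is the divisor $\{\hbar=0\}$ of the {\em deformation space} $\cY_L\to M\times\C$, whose local coordinates are $\hbar$ and the $\hbar^{-d_j}y_j$.

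If $M$ is symplectic and $w(\omega)\ge\ell$, we call the weighting {\em symplectic}. The initial form $\ini(\omega)$ is then a symplectic form on the normal cone, as one sees from $\omega^n$. Its restriction to the fibers over $L$ comes from a relative symplectic form $\sigma$ on $\Spec\cB\to L$. For example, the filtration of $\cO_U$ by weights is a symplectic weighting along $Z$, with normal cone $U$.

The next lemma is an even analogue of a result of Roytenberg \cite{R}.

\begin{lem}\label{lem:cone}
For a symplectic weighting, $f\mapsto H_f|_{\cB}$ is an $\cO_L$-linear isomorphism from $\cA_\ell$ to the sheaf of Poisson derivations of $\cB$ of degree zero. Hence a graded isomorphism between two pairs $(\cB,\sigma)$ extends uniquely to a graded symplectic isomorphism of the normal cones.
\end{lem}

{\em Proof.} By the equivariant Darboux theorem, locally $\cA=\cO_L[p,y]$ and $\cB=\cO_L[y]$. Here the $p$'s have degree $\ell$ and are dual to coordinates on $L$, and the $y$'s are the remaining Darboux coordinates. The $p$'s account for the action of a derivation on $\cO_L$. An $\cO_L$-linear Poisson derivation of degree zero has a unique Hamiltonian in $\cB_\ell$. This proves the first claim. The second follows because $\cA$ is obtained from $\cB\otimes\Sym\cA_\ell$ by identifying the two copies of $\cB_\ell$.
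\qed

\begin{dfn}
A {\bf handle} of exponent $a>0$ is an invariant, locally closed, irreducible subvariety $L\subset Y$ with an algebraic weighting of the following form. Near each orbit in $L$ there are homogeneous coordinates $u$ and $b=(h,y_1,\dots,y_{2n-2})$ defining the weighting such that\\
$\bullet$ $u$ is invertible of weight $-a$, and $h$ has weight $\ell$,\\
$\bullet$ the order of each entry of $b$ is equal to its weight, and\\
$\bullet$ $\omega=d\log u\wedge dh+\sum dy_{2j-1}\wedge dy_{2j}$.
\end{dfn}

Such a {\em chart} $(u,b)$ is defined on an invariant neighborhood of the orbit. Its coordinates of positive weight may therefore take any bounded values when $u\ne0$ is small. We enlarge the chart by adding the divisor $N=\{u=0\}$.

A homogeneous function or form $\eta$ that is holomorphic near the orbit can be written as $u^{\bar\nu(\eta)}\eta_0$, where $\eta_0$ is holomorphic and nonzero along $N$. For forms we mean this in the logarithmic sense. We have
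\begin{equation}\label{eq:w}
w(\eta)=\wt\eta+a\,\bar\nu(\eta).
\end{equation}
Hence changes of chart extend across $N$. They preserve $h|_N$, since $dh$ is the residue of $\omega$.

For $r\ge1$, let $\nu^r$ be the monomial valuation along $\{u=h=0\}$ with $\nu^r(u)=r$ and $\nu^r(h)=1$. On homogeneous functions, $\wt+(a/r)\nu^r$ is a valuation centered at the generic point of $L$. We call a function {\em tame} if it is a power of $u$ times a unit at a general point of $\{u=h=0\}$. A function $\eta$ as above satisfies $\nu^1(\eta)\ge\bar\nu(\eta)$, with equality if and only if it is tame.

Let $D$ be a boundary divisor, with fixed component $Z_D$. The Darboux coordinates at a point of $Z_D$ are $u$, $v$ and the $y_j$, with weights $-a<0$, $\ell+a$ and $d_j\in[0,\ell]$. Locally $D=\{u=0\}$. The leaves of the kernel of $\omega$ in the cell are affine lines with coordinate $v$, which we call {\em characteristic lines}.

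Give $u,v,y_j$ the orders $0,\ell,d_j$. For $m\le\ell$, the ideal $\cI_m$ is generated by the functions of weight at least $m$, so this weighting is intrinsic and algebraic. Its center is the set of points that tend to $Z_D$ as $t\to\infty$. Removing $Z_D$ and putting $h=uv$, we obtain a handle $L_D$ with $\nu^1=\nu_D$. A monomial not involving $v$ or $dv$ has order at least its weight, and so
\begin{equation}\label{eq:top}
\wt\eta\ge\ell\ \Longrightarrow\ w(\eta)\ge\ell\qquad\text{for $\eta$ holomorphic near a point of }Z_D.
\end{equation}
This construction applies to a cell of codimension one in any smooth quasi-projective symplectic variety with an action of weight $\ell$.

\subsection{Chains of handles}\label{2.2}
The handle $L_D$ need not meet $U$. To reach $U$ we pass through other cells, using that all minimal models of $X$ are smooth.

\begin{lem}\label{lem:model}
Let $D$ be a boundary divisor, $V\subset Y$ an invariant affine open subset, and $a>0$ a rational number. Assume that $\wt f+a\nu_D(f)\ge0$ for all homogeneous $f\in\cO(V)$. Assume also that $\cO(V)$ contains a unit $g$ of negative weight which is tame for $L_D$. Then $V$ is an invariant open subset of a smooth quasi-projective symplectic variety $V^+$, and $V^+\setminus V$ is the strict transform $D^+$ of $D$. Moreover, $D^+$ is the closure of a cell, and $L_{D^+}\subset V$ has exponent $a$.
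\end{lem}

{\em Proof.} The inequality for $g^{\pm1}$ shows that $j:=\nu_D(g)=-\wt g/a$ is positive. Thus $D$ is a component of the divisor $Y\setminus V$. Let $M$ be the sum of the other components, and put
$$S=\bigcup_mH^0(Y,mM)=\{f\in\cO(V)\mid\nu_D(f)\ge0\}.$$
By \cite{BCHM}, the section ring of $M$ is finitely generated. Its Proj is a crepant partial resolution of $X$, contains $\Spec S$ as an open subset, and has a projective $\mathbb{Q}$-factorial terminalization. If one such terminalization of an affine symplectic variety is smooth, then all are \cite[Cor. 31]{N}. We thus obtain an equivariant symplectic resolution $V^+\to\Spec S$.

We have $S[g^{-1}]=\cO(V)$, and the radical of $(g)$ is the prime ideal $\mathfrak{p}=\{\nu_D>0\}$. Hence $V^+\setminus V$ consists of $D^+$ and of exceptional divisors. By assumption $S/\mathfrak{p}$ has no negative weights, so every point of $D^+$ has a limit as $t\to0$. No point of $V$ has one, because $\wt g<0$. Thus $D^+$ is the closure of a cell. Let $a^+$ be the exponent of $L_{D^+}$.

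The form $\omega$ identifies the conormal bundle of $D$ with the tangent bundle of the characteristic lines. The leading term of $g$ along $D$ is therefore a section of the $j$-th power of the tangent bundle of a general such line. Since $g$ is tame, this section is a constant multiple of $(\partial_v)^j$. So it vanishes at only one point of the completed line $\PP^1$.

In $V^+$ the same section is $P\cdot(\partial_{v^+})^j$, where $P$ is the restriction of $g/(u^+)^j$ to the cell. The weight of $P$ is less than $ja^+$, so its degree in $v^+$ is less than $j$. Hence the section vanishes at $v^+=\infty$, and $P$ has no zero on a general line. In particular, a general characteristic line of $D^+$ meets no exceptional divisor. Note that this line is closed in $V^+$, since a nonconstant map from $\C$ to $\Spec S$ is finite.

Suppose that there is an exceptional divisor. Its image is the closure of a leaf of codimension two, and lies in the image of $D^+$. Then $D^+$ meets some exceptional divisor along a subvariety $B$ of dimension $2n-2$ that dominates the leaf. The form $\omega|_B$ is generically non-degenerate. On the normalization of $D^+$, the kernel of $\omega$ is thus transversal to $B$ at a general point. So a general characteristic line meets $B$, which is a contradiction.

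Therefore $\mathrm{div}(g)=jD^+$. Near the fixed component, $g/(u^+)^j$ is a homogeneous unit and so has weight zero. This gives $a^+=a$.
\qed

\begin{prop}\label{prop:chain}
For each boundary divisor $D$ there are handles $L_1,\dots,L_k=L_D$ in $F$, with exponents $a_1<\dots<a_k$, such that $L_1$ meets $U$. For $1\le i<k$, the limits of general points of $L_i$ as $t\to\infty$ and those of $L_{i+1}$ as $t\to0$ are dense in the same subvariety $W_i$, and one of the following holds.

{\rm(a)} The charts of $L_i$ and $L_{i+1}$ are related by a biholomorphism at a general point of $\{u=h=0\}$, which preserves $N$ and $h|_N$.

{\rm(b)} $L_i=L_E$ and $W_i=Z_E$ for a boundary divisor $E$. In suitable Darboux coordinates at a general point of $Z_E$, the charts of $L_i$ and $L_{i+1}$ are $(u,uv,y)$ and $(1/v,uv,y)$.

If {\rm(b)} occurs $r-1$ times, then $\nu_D$ is the valuation $\nu^r$ of $L_1$.
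\end{prop}

{\em Proof.} We construct the handles starting from $L_D$. Let $L'$ be the last one constructed, with exponent $a'$, chart $(u',b')$, and orders $w'$ and $\bar\nu'$. It is related by steps of type (a) to $L_{D'}$ for some boundary divisor $D'$. Thus $L'$ and $L_{D'}$ have the same tame functions and the same valuation $\nu:=\nu^1=\nu_{D'}$.

Suppose that $L'$ does not meet $U$. Let $W$ be the closure of the set of limits of its general points as $t\to0$. Choose an invariant affine neighborhood $V_0$ of a general point of $W$, and homogeneous functions $g_1,\dots,g_c$ of negative weight with independent differentials that generate the ideal of the cell. This ideal contains all functions of negative weight. We have $c\ge1$ and $w'(g_j)>0$.

\vspace{2mm}
{\em Case 1: every $g_j$ is tame.} Let $a$ be the largest of the numbers $-\wt g_j/\bar\nu'(g_j)$, and let $g$ be a $g_j$ that attains it. Then $0<a<a'$. Every homogeneous $f\in\cO(V_0)$ satisfies
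\begin{equation}\label{eq:ineq}
\wt f+a\nu(f)\ \ge\ \wt f+a\bar\nu'(f)\ \ge\ 0.
\end{equation}
Indeed, if $\wt f\ge0$, the middle term is a convex combination of $\wt f$ and $w'(f)$. If $\wt f<0$, we write $f=\sum f_jg_j$ and use descending induction on the weight.

Lemma \ref{lem:model} applies to $V=V_0\cap\{g\ne0\}$. It gives a handle $L$ of exponent $a$ with $\nu^1=\nu$. A homogeneous $f\in\cO(V_0)$ vanishes on $L$ exactly when the left side of (\ref{eq:ineq}) is positive. Hence all functions of positive weight vanish on $L$, and a function of weight zero vanishes on $L$ if and only if it vanishes on $L'$. This proves the claim on limits.

We now compare the charts. Put $\hbar^a=u'$. By (\ref{eq:ineq}), the map $\lambda(\hbar)(u',b')$ extends holomorphically across $\hbar=0$. It takes a general point of $\{u'=h=0\}$ to a general point of $L$. In the chart of $L'$, the coordinates $(u,b)$ of $L$ are therefore meromorphic with poles only along $N$, and $u/u'$ is a unit.

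In either chart $g$ is tame, with $\nu(g)>0$. Thus $H=g^{-1}H_g$ is holomorphic, tangent to $N$, and transversal to $\{h=0\}$. It follows that, in either chart, a function $f$ with poles only along $N$ has order $\min_{m\ge0}\nu(H^mf)$ along $N$. This number does not depend on the chart. Hence $b$ is holomorphic in $(u',b')$. The map $(u',b')\mapsto(u,b)$ preserves the non-degenerate logarithmic form $\omega$, and so (a) holds.

\vspace{2mm}
{\em Case 2: some $g=g_j$ is not tame.} Then $\ini(g)$ is divisible by $h$. Since $dg\ne0$, we have $w'(g)\le\ell$. So $\ini(g)$ is $h$ times a function on $L'$, and $dg$ is proportional to $dh$ along $L'$. This means that $H_g$ is tangent to the orbits in $L'$. The closure of a general orbit is then a leaf of the nowhere vanishing field $H_g$. It is smooth at its limit point, with a coordinate of weight $\ell-\wt g$. Hence $a'=\ell-\wt g>\ell$.

Complete $g$ to homogeneous Darboux coordinates $u=g,v,y_j$ at a general point of $W$. By (\ref{eq:w}), orders are congruent to weights modulo $a'$. As $a'>\ell$, any homogeneous coordinates define the weighting of $L'$, the orders being the least non-negative residues of the weights. On the normal cone, $h$ is the Hamiltonian of the grading by $\bar\nu'$. Thus
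$$h=uv+\sum\bar\nu'(y_{2j-1})\,y_{2j-1}y_{2j}.$$
Since $h$ divides $u$, all $\bar\nu'(y_j)$ vanish. The weights of the $y_j$ are then equal to their orders, and lie in $[0,\ell]$. So the cell has codimension one. If $E$ is its closure, then $L_E$ has exponent $a'-\ell$ and (b) holds.

\vspace{2mm}
The exponents are decreasing positive integers, so the construction stops. A step of type (a) preserves each $\nu^r$. In a step of type (b) we have $u=u'h$, so $\nu^r$ becomes $\nu^{r+1}$.
\qed

\vspace{3mm}

We add $L_0=Z$ to the chain, with $a_0=0$ and the filtration by weights. Let $W_0\subset Z$ be the closure of the image of $L_1\cap U$, and put $W_k=Z_D$. Write $w_i$ for the order along $L_i$. Since $\bar\nu$ is common to all the handles, (\ref{eq:w}) gives
\begin{equation}\label{eq:convex}
w_i(\eta)=\Bigl(1-\frac{a_i}{a_{i+1}}\Bigr)\wt\eta+\frac{a_i}{a_{i+1}}\,w_{i+1}(\eta)\qquad(0\le i<k)
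\end{equation}
for homogeneous $\eta$ that is holomorphic near a general point of $W_i$.

Consecutive deformation spaces can be joined as follows. Let $(u,b)$ and $(u',b')$ be the charts of $L_i$ and $L_{i+1}$. For $i=0$, take the chart of $L_1$ for both. The ratio $\kappa(u,b)=u/u'$ is equal to $h$ in case (b). Otherwise it is a unit at a general point of $\{u=h=0\}$. Put $z=\hbar^{-a_i}u$ and $z'=\hbar^{a_{i+1}}/u'$, and consider the germ
\begin{equation}\label{eq:node}
\cN_i=\{(z,z',b,\hbar)\mid zz'=\hbar^{a_{i+1}-a_i}\kappa(\hbar^{a_i}z,b)\}
\end{equation}
at a general point of $\{z=z'=\hbar=h=0\}$.

The map $\lambda(\hbar)(u,b)$ extends to a holomorphic map from $\cN_i$ to a neighborhood of a point of $W_i$. In case (b) this is clear from the coordinates. In the other cases, a homogeneous function $f=u^mf_0$ regular near $W_i$ pulls back to $\hbar^{w_i(f)}z^mf_0$ if $m\ge0$, and to $\hbar^{w_{i+1}(f)}(z'/\kappa)^{-m}f_0$ if $m<0$. The subsets $\{z\ne0\}$ and $\{z'\ne0\}$ are open in $\cY_{L_i}$ and $\cY_{L_{i+1}}$ respectively.

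\section{Neighborhoods of central fibers}\label{3}
We keep the notation of Section \ref{2}. Let $K\subset Y$ be an invariant closed subscheme with support $F$ and ideal $I$. Let $\varphi:K\to Y'$ be a closed embedding into a smooth symplectic variety $(Y',\omega')$ of dimension $2n$. No action on $Y'$ is assumed. Write $\varphi^*\omega'=\sum\beta_j$ for the weight decomposition in $H^0(K,\Omega^2_K)$. We consider two conditions.

\vspace{2mm}
\noindent(K1) $I\subset\cI_\ell$ along $Z$ and along every handle of every chain.

\noindent(K2) $\beta_j$ vanishes on $K\cap U$ for all $j<\ell$.
\vspace{2mm}

We assume them until the end of Proposition \ref{prop:compare}. Afterwards we will see that they hold automatically for a scheme-theoretic fiber.

Near any point of $K$, the embedding $\varphi$ extends to a local biholomorphism $\Psi$ from $Y$ to $Y'$. By (K1), the image under $\Psi$ of the weighting along $L_i$ does not depend on $\Psi$. Neither does the induced map on $\cB$. We thus obtain a weighting along $\varphi(L_i)$ with the same algebra $\cB$. Let $U'_i$ be its normal cone, and put $U'=U'_0$. For $i=k$ all of this extends over $Z_D$.

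Near a fixed point we expand $\Psi^*\omega'=\sum\omega_j$ by weights. Each $\omega_j$ is a closed lift of $\beta_j$.

\begin{lem}\label{lem:orders}
The weighting along $\varphi(L_i)$ is symplectic, and its relative form $\sigma'$ has weight $\ell$. Near a general point of $W_i$ with $i<k$, all $\omega_j$ have order at least $\ell$ for $w_i$ and $w_{i+1}$, and
\begin{equation}\label{eq:strict}
w_i(\omega_j)>\ell\ \text{ for }j>\ell,\qquad w_{i+1}(\omega_j)>\ell\ \text{ for }j<\ell.
\end{equation}
\end{lem}

{\em Proof.} Two lifts of $\beta_j$ differ by a section of $I\Omega^2+dI\wedge\Omega^1$. By (K1), such a section has order at least $\ell$ along $L_i$. Its part of order $\ell$ restricts to zero on the fibers of the normal cone. So the condition $w_i\ge\ell$, and the contribution of $\beta_j$ to $\sigma'$, do not depend on the lift. As $L_i$ is irreducible, both can be examined near any of its points.

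For $j\ge\ell$, the condition holds along $L_k$ by (\ref{eq:top}). It passes from $L_{i+1}$ to $L_i$ by (\ref{eq:convex}). For $j<\ell$, we have $\omega_j=0$ near $Z$ by (K1) and (K2), so the condition holds along $L_0$ and $L_1$. It then passes from $L_i$ to $L_{i+1}$ by (\ref{eq:convex}). The same formula gives (\ref{eq:strict}).

By (\ref{eq:strict}), no $\beta_j$ with $j\ne\ell$ contributes to $\sigma'$, except possibly when $i=k$ and $j>\ell$. Near $Z_D$, a monomial 2-form of order $\ell$ and larger weight must involve $v$ or $dv$. It then contains the differential of a coordinate of order zero, and so vanishes on the fibers.
\qed

\vspace{3mm}

The forms $\beta_\ell$ and $\omega|_K$ may well be different. We correct the maps $\Psi$ by Moser's method, at the price that they no longer extend $\varphi$.

\begin{lem}\label{lem:moser}
Near a general point of $W_i$ with $i<k$, and near every point of $Z$, there is an equivariant local automorphism $\chi$ of $Y$ with $\chi^*\omega_\ell=\omega$. It is the identity on the fixed locus, and preserves the weightings along $L_i$ and $L_{i+1}$. Near $Z$ these automorphisms can be chosen so that the maps $\Psi\circ\chi$ induce a single graded symplectic isomorphism $\Phi:U\to U'$, independent of $D$.
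\end{lem}

{\em Proof.} By Lemma \ref{lem:orders}, each $\omega_j$ with $j\ne\ell$ has order greater than $\ell$ for $(w_i+w_{i+1})/2$. This valuation is centered at $W_i$, so $\omega_\ell^n=(\Psi^*\omega')^n$ along $W_i$. The same holds along $Z$, by the use of $w_0$. Hence $\omega_\ell$ is non-degenerate at the given point.

Put $\Omega_s=(1-s)\omega+s\omega_\ell$. Choose a path from $0$ to $1$ in $\C$ that avoids the finitely many $s$ for which $\Omega_s$ degenerates at this point. Define vector fields $\zeta_s$ by
$$\iota_{\zeta_s}\Omega_s=\ell^{-1}\iota_{\eu}(\omega-\omega_\ell).$$
They are invariant and vanish on the fixed locus. Their flow along the path is an equivariant automorphism $\chi$ with $\chi^*\omega_\ell=\omega$.

For each of the two weightings, the right side has order at least $\ell$. The inverse of $\Omega_s$ has order at least $-\ell$, because $\Omega_s$ is non-degenerate of order at least $\ell$. So $\zeta_s$, and hence $\chi$, preserves the ideals $\{w_i\ge m\}$ and $\{w_{i+1}\ge m\}$.

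Near $Z$, the field $\zeta_s$ is tangent to the fibers of $U\to Z$. On $\Spec\cB$ it induces the Moser field of $\sigma_s=(1-s)\sigma+s\sigma'$, which is defined globally. Since $Z$ is projective, the ratio of the Pfaffians of $\sigma_s$ and $\sigma$ is a polynomial in $s$ with constant coefficients. Take all the paths in one homotopy class in the complement of its zeros. Then all the maps $\Psi\circ\chi$ induce the same map on $\cB$. By Lemma \ref{lem:cone} they induce the same map $\Phi$. It is algebraic because it is graded and $Z$ is projective.
\qed

\vspace{3mm}

We write $\Psi_i=\Psi\circ\chi$. The estimates of Lemma \ref{lem:orders} remain valid for $\Psi_i$, and now $\omega_\ell=\omega$. The maps that $\Psi_i$ induces on the algebras $\cB$ commute with $\lambda$.

\begin{prop}\label{prop:compare}
Let $f$ be a regular function on $Y'$, and $\ini(f)\in\cO(U')$ its initial form along $\varphi(Z)$. Then $\Phi^*\ini(f)$ belongs to $R$.
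\end{prop}

{\em Proof.} Fix a boundary divisor $D$ and its chain. By (\ref{eq:R}) and Proposition \ref{prop:chain}, we must show that $\nu^r(\Phi^*\ini(f))\ge0$ in the chart of $L_1$.

\vspace{2mm}
{\em Step 1: curves in the normal cones.} Let $1\le i\le k$. The grading of $\cB$ by $\bar\nu=(w_i-\wt)/a_i$ is a $\C^*$-action $\rho$, which preserves $\sigma'$ by Lemma \ref{lem:orders}. By Lemma \ref{lem:cone}, it extends to $U'_i$ and has a Hamiltonian $h_i$ of degree $\ell$. The corresponding action for $\omega$ is generated by $u\partial_u$, with Hamiltonian $h$.

For $i<k$, map $\cN_i$ to $Y'$ by $\Psi_i$. The divisor $\{\hbar=0\}$ of $\cN_i$ has two branches, which meet along an open part of $N$. Away from $N$, the branches are open in $U'_i$ and $U'_{i+1}$.

Consider the first branch, for $i\ge1$. The part of $\omega_j$ of order $\ell$ is $z^{(\ell-j)/a_i}$ times a logarithmic form independent of $z$. It vanishes for $j>\ell$ by (\ref{eq:strict}). Thus $\ini(\omega')=\ini(\omega)+O(z)$ as logarithmic forms. The linear equations of Lemma \ref{lem:cone} for $h_i$ are therefore holomorphic at $z=0$, and reduce there to the equations for $h$. Hence $h_i=h+O(z)$, and $\rho$ is generated by a logarithmic vector field $z\partial_z+O(z)$.

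Along an orbit of $\rho$, the entries of $b$ of degree less than $\ell$ are constant. Those of degree $\ell$ satisfy a linear differential equation which is holomorphic at $z=0$. So the orbits extend to $N$ and cross it transversally. The other half of (\ref{eq:strict}) gives the same conclusions for $U'_{i+1}$ on the second branch, also when $i=0$.

At a point of $Z_D$, the action $\rho$ has weight $1$ on $u$ and weight $0$ on the other generators of $\cB$. Its tangent weights on $U'_k$ are thus $1,-1,0,\dots,0$. In Darboux coordinates $u,v,y$ on $U'_k$ that are homogeneous for $\rho$ and for the degree, we have $h_k=uv$.

\vspace{2mm}
{\em Step 2: a nodal curve.} Start at a general point of $\{z=z'=\hbar=h=0\}$ in $\cN_0$. Let $\Gamma_0$ be a small disc through it in the $z$-direction. The point is one end of a completed orbit $\Gamma_1\cong\PP^1$ on which $h_1=0$. The passage from one end of an orbit to the other is a local biholomorphism preserving $h$. After a small change of the starting point, the other end of $\Gamma_1$ is therefore the center of a germ $\cN_1$, provided that $k>1$.

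Continuing in this way, we obtain $\Gamma_1,\dots,\Gamma_k$. The curve $\Gamma_k$ ends at a point with $u=v=0$. Let $\Gamma_{k+1}$ be a small disc through that point in the $v$-direction. The union $\Gamma$ of the $\Gamma_i$ is a nodal chain with $H^1(\Gamma,\cO_\Gamma)=0$.

Glue the $\cN_i$ and the deformation spaces of $Y'$ near $\Gamma$, and let $\cM$ be the formal completion along $\Gamma$. It maps to $Y'$. Extend the functions $b$ from the first branch of $\cN_0$ to all of $\{\hbar=0\}\subset\cM$, by making them constant on the orbits of $\rho$. The extension of $h$ to $U'_i$ is $h_i$. By Step 1, this defines a flat family of nodal curves, with fiber $\Gamma$ over a value $b_0$. Since $H^1(\Gamma,\cO_\Gamma)=0$, the functions $b$ lift to $\cM$ order by order. So $\cM$ is a flat deformation of $\Gamma$ over $\Lambda=\C[[\hbar,b-b_0]]$.

\vspace{2mm}
{\em Step 3: Laurent coefficients.} The curve $\Gamma$ has no locally trivial deformations, so the plumbing of its nodes is a versal family. Hence $\cM$ can be described by coordinates $z_i,z'_i$ $(0\le i\le k)$ with
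$$z_iz'_i=\delta_i\in\Lambda,\qquad z_{i+1}=1/z'_i.$$
The $\delta_i$ are determined up to units by (\ref{eq:node}) and by $h_k=uv$. If $\kappa$ is a unit, then $\delta_i$ is a power of $\hbar$. In case (b) we have $\delta_i=\hbar^\ell(h+O(\hbar))$, and finally $\delta_k=h+O(\hbar)$. Thus, up to a unit,
$$\delta_0\cdots\delta_k=\hbar^c\psi,\qquad\psi\equiv h^r\pmod\hbar.$$

Expand the pullback of $f$ on $\Gamma_i$ as $\sum_mf_{i,m}z_i^m$ with $f_{i,m}\in\Lambda$. Put $z_{k+1}=1/z'_k$. Since $z_i=\delta_iz_{i+1}$, we have $f_{i,-m}=\delta_i^mf_{i+1,-m}$ for $m>0$. Hence $\psi^m$ divides $f_{0,-m}$.

Along $\Gamma_0$ minus the node, we have $f=\hbar^d(\Phi^*\ini(f)+O(\hbar))$, where $d$ is the order of $f$. As $\psi$ is prime to $\hbar$, the coefficient of $z_0^{-m}$ in $\Phi^*\ini(f)$ is divisible by $h^{rm}$. On this branch $z_0$ is $u$ times a unit. Therefore $\nu^r(\Phi^*\ini(f))\ge0$.
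\qed

\vspace{3mm}

We now choose the action. Let $w$ be a valuation centered at a klt singularity of dimension $2n$, with log discrepancy $A(w)$. Its normalized volume \cite{Li} is
$$\widehat{\mathrm{vol}}(w)=A(w)^{2n}\lim_{m\to\infty}\frac{(2n)!}{m^{2n}}\dim\cO/\{w\ge m\}.$$

\begin{thm}\label{thm:XZ}
{\rm(1) (\cite{XZ1})} The minimizer of $\widehat{\mathrm{vol}}$ is unique up to scaling.

{\rm(2) (\cite[Thms. 1.1, 1.2 and \S6]{XZ2}, see also \cite{NO,O})} Every symplectic singularity is analytically isomorphic to the vertex of an affine symplectic variety $\Spec R$ with the following structure. A torus $T$ acts, and the symplectic form is homogeneous of some character $\tau$. There is a real cocharacter $\xi$, injective on characters, which grades $R$ non-negatively with $R_0=\C$. The valuation $\wt_\xi$ given by this grading minimizes $\widehat{\mathrm{vol}}$.
\end{thm}

We normalize $\langle\tau,\xi\rangle=1$, so that $A(\wt_\xi)=n$. A projective symplectic resolution of the germ at the vertex extends to an equivariant one of the cone \cite[Appendix]{N}. Let $\fm\subset R$ be the ideal of the vertex. We say that an integral cocharacter $\lambda$ is {\em close to} $\xi$ if its ray is close to that of $\xi$. All such $\lambda$ have the same open cell $U\to Z$.

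\begin{lem}\label{lem:split}
After splitting off a smooth factor from the singularity and its resolution, the following holds for all $\lambda$ close to $\xi$. The ideal $\fm$ has weights at least $\ell=\langle\tau,\lambda\rangle$, and no nonzero vector field of negative weight vanishes at the vertex.
\end{lem}

{\em Proof.} We first argue with $\xi$. A homogeneous derivation of negative weight is locally nilpotent. If it vanishes at the vertex, its exponential preserves $\wt_\xi$ by Theorem \ref{thm:XZ}(1). This forces the derivation to be zero.

Suppose that a nonzero homogeneous $f\in\fm$ has weight less than $1$. Then $H_f$ does not vanish at the vertex, so $\{f,g\}=1$ for some homogeneous $g\in\fm$. The fields $H_f$ and $H_g$ commute and are locally nilpotent. Their flows identify the cone with $\C^2\times\{f=g=0\}$, and likewise for the resolution. We apply Theorem \ref{thm:XZ}(2) to the second factor and repeat, until all weights of $\fm$ are at least $1$.

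Both $\fm$ and the module of vector fields vanishing at the vertex are finitely generated. Since $\xi$ is injective on characters, the two bounds persist for $\lambda$ close to $\xi$.
\qed

\begin{lem}\label{lem:fiber}
Let $\lambda$ be as in Lemma \ref{lem:split}, and let $K$ be defined by $I=\fm\cO_Y$. Let $\varphi$ be a closed embedding of $K$ into a smooth variety $Y'$ of any dimension, with an exact symplectic form. Then {\rm(K1)} and {\rm(K2)} hold, and $\dim Y'\ge\dim Y$.
\end{lem}

{\em Proof.} Condition (K1) follows from (\ref{eq:top}) and (\ref{eq:convex}), applied to homogeneous elements of $\fm$.

In weights less than $\ell$, forms on $K\cap U$ are the same as forms on $U$. There are none of negative weight. The form $\beta_0$ is an exact holomorphic form on the projective manifold $Z$, and so it is zero. Let $0<j<\ell$, and put $\gamma=\iota_\eu\beta_j\in H^0(U,\Omega^1)$. Then $d\gamma=j\beta_j$.

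We claim that $\gamma$ is regular along each boundary divisor $D$. Let $\gamma_i$ be an algebraic lift of $\iota_\eu\beta_j$ of weight $j$ near a general point of $W_i$, with $\gamma_0=\gamma$. At the generic point of $L_i$, the difference $\gamma_i-\gamma_{i-1}$ is a sum of terms $g\,df$ and $fg\,dy$. Here $f\in\fm$, $g$ and $y$ are homogeneous, and respectively $g$ or $gy$ has negative weight.

For some $\epsilon>0$, the valuation $\wt+\epsilon\nu_D$ is centered at $L_i$. So a function of negative weight that is regular there vanishes along $D$. Hence the terms $g\,df$ and $f\cdot gy\cdot d\log y$ are regular along $D$. The form $\gamma_k$ is also regular along $D$, which proves the claim.

Thus $\gamma$ extends to $Y$. It corresponds to a vector field of weight $j-\ell<0$ that vanishes on $Z$. By Lemma \ref{lem:split} we get $\gamma=0$, and (K2) follows.

Finally, let $p\in Z$, and let $P\subset T_pY$ be spanned by the coordinate directions of weight less than $\ell$. Then $P\subset T_pK$ and $\dim P+\dim Z=\dim Y$. By (K2), $P$ and $T_pZ$ are orthogonal for $\omega'$. Hence $\dim Y'\ge\dim Y$.
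\qed

\begin{thm}\label{thm:main}
Let $\pi:Y\to X$ and $\pi':Y'\to X'$ be symplectic resolutions with $\dim X'-\dim X=2d\ge0$. Let $x\in X$ and $x'\in X'$. If $\pi^{-1}(x)$ and $\pi'^{-1}(x')$ are isomorphic as schemes, then the analytic germs $(X',x')$ and $(X\times\C^{2d},(x,0))$ are isomorphic.
\end{thm}

{\em Proof.} Removing a smooth factor does not change the fiber. We may thus assume that $X=\Spec R$ and $X'=\Spec R'$ are cones as in Lemma \ref{lem:split}, and we must show that $R\cong R'$. Both symplectic forms are exact, since they have nonzero weight. Lemma \ref{lem:fiber}, applied in both directions, shows that the dimensions agree.

Choose $T$-homogeneous local coordinates along $Z$. Their $\xi$-weights lie in $[0,1]$, and two local extensions of $\varphi$ change them by elements of $\fm\cO_Y$. Hence the monomial valuation with these weights defines a valuation $w'$ on $Y'$, centered at $\varphi(Z)$. As $\pi'$ is crepant, $A(w')=n$.

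The normal cone of $w'$ is glued by $T$-equivariant maps. For $\lambda$ close to $\xi$, it is the variety $U'$ above, and $\tau$ is the only character of $\lambda$-weight $\ell$ in $\Omega^2_U$. So the isomorphism $\Phi=\Phi_\lambda$ is $T$-equivariant.

Any finitely many elements of $R'$ have the same initial forms for $w'$ as for the weighting defined by $\lambda$, once $\lambda$ is close enough to $\xi$. By Proposition \ref{prop:compare}, every finitely generated graded subalgebra of $\gr_{w'}R'$ therefore has a graded embedding into $R$. Comparing the dimensions of the graded pieces, we get
$$\widehat{\mathrm{vol}}(\wt_{\xi'})\le\widehat{\mathrm{vol}}(w')\le\widehat{\mathrm{vol}}(\wt_\xi).$$
By symmetry these numbers are equal, and Theorem \ref{thm:XZ}(1) gives $w'=\wt_{\xi'}$. Thus $\gr_{w'}R'\cong R'$ is itself finitely generated, and has a graded embedding into $R$. By symmetry the Hilbert functions agree, so the embedding is an isomorphism.
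\qed

\section{Reduced fibers and Slodowy slices}\label{4}
We begin by showing that Theorem \ref{thm:main} fails for reduced fibers, even when $d=0$.

\vspace{3mm}

{\bf Example} Let $Y$ be the cotangent bundle of the variety of isotropic planes $P$ in a symplectic space $\C^6$, and let $X$ be its affinization. Then $\dim X=14$. The moment map $Y\to\mathfrak{sp}_6=\Sym^2\C^6$ is projective and generically finite. It identifies the cotangent space at $P$ with $P\cdot P^\perp$. For $v\ne0$, its reduced fiber over $v^2$ is $\{P\mid v\in P\}\cong\PP^3$. So there is a unique point $x\in X$ over $v^2$, and its reduced fiber is $\PP^3$.

The tensors of rank three in $\Sym^2Q$, with $Q$ Lagrangian, form a 12-dimensional set whose closure contains $v^2$. The fiber over each of them contains a conic of planes $P\subset Q$. Hence the singular locus of $X$ has dimension 12 at $x$. The affinization of $T^*\PP^3\times\C^8$ has the same dimension and the same reduced fiber, but its singular locus has dimension 8.
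\qed

\vspace{3mm}

The situation is better when $\ell=1$. Then the points tending to a given fixed component as $t\to\infty$ form a Lagrangian submanifold. So $F$ has pure dimension $n$. Moreover $U=T^*Z$, and $Z$ is a component of $F$, called minimal in \cite{Z}. We say that $F$ is {\em connected in codimension one} if any two components are joined by a sequence of components in which consecutive ones share a divisor.

\begin{thm}\label{thm:reduced}
Let $Y\to X$ be a conical resolution of weight one, with vertex $x$ and reduced central fiber $F$. Let $Y'\to X'$ be a symplectic resolution of the same dimension, whose reduced fiber over $x'$ is isomorphic to $F$. Assume one of the following:\\
{\rm(i)} $F$ is connected in codimension one;\\
{\rm(ii)} $Y'\to X'$ is conical of weight one, with vertex $x'$.\\
Then the analytic germs $(X,x)$ and $(X',x')$ are isomorphic.
\end{thm}

{\em Proof.} By Theorem \ref{thm:XZ}, we may assume that $Y'\to X'=\Spec R'$ is conical, with an action $\lambda'$ of some weight $\ell'$. We identify the two fibers. Since $\omega'$ is exact, $F$ is Lagrangian in $Y'$.

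Take $K=F$. As $\ell=1$, condition (K1) says only that the handles lie in $F$, and (K2) says only that $\omega'|_Z=0$. So Proposition \ref{prop:compare} gives
\begin{equation}\label{eq:incl}
\gr R'\subset R\subset\cO(T^*Z),
\end{equation}
where $R'$ is filtered by the order of vanishing along $Z$.

Let a torus act on $Y'$, preserving $F$ and scaling $\omega'$. It preserves each component of $F$, so it acts on the normal bundle $T^*Z$ and commutes there with $\lambda$. The closure of a handle $L_1$ is a component of $F$. Its part in $T^*Z$ is a conical Lagrangian, namely the conormal variety of $\overline{L_1}\cap Z$. Hence the torus preserves $\overline{L_1}\cap U$ and the valuations $\nu^r$. By (\ref{eq:R}) it acts on $R$, and so on $Y$. The inclusion (\ref{eq:incl}) is equivariant.

\vspace{2mm}
{\em Case} (ii). Consider the tori that act effectively on $Y$ or $Y'$, scale the symplectic form, and contain a conical action of weight one. By symmetry we may assume that one of largest dimension, $T'$, acts on $Y'$. It acts effectively on $T^*Z$, and hence on $Y$. By maximality it contains $\lambda$.

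So $\lambda$ acts on $Y'$, fixing $Z$ and with weight one on the normal coordinates. This action is conical with minimal component $Z$, and $R'=\gr R'\subset R$. Exchanging $Y$ and $Y'$ gives the opposite inclusion.

\vspace{2mm}
{\em Case} (i). Let $\tilde\lambda$ be the action on $Y$ induced by $\lambda'$. Both $\tilde\lambda$ and $\lambda'$ define cocharacters of the algebraic group
$$\{(g,t)\in\mathrm{Aut}^0(F)\times\C^*\mid g|_Z=\lambda'(t)|_Z\}.$$
Its maximal tori are conjugate. After changing the identification of the fibers by an automorphism that is trivial on $Z$, we may therefore assume that $\tilde\lambda$ and $\lambda'$ commute on $F$. Then $\mu=\lambda'\tilde\lambda^{-1}$ is a $\C^*$-action on $F$ that fixes $Z$. We claim that it is trivial.

If it is not, there are components $F_1$ and $F_2$ sharing a prime divisor $\Delta$, such that $\mu$ is trivial on $F_1$ but not on $F_2$. At a general point $p\in\Delta$, choose a branch of each. Their limit tangent spaces have the form $\Lambda_m=T_p\Delta+\C n_m$ for $m=1,2$. The vector $n_1$ is fixed by $\mu$. The vector $n_2$ can be chosen of nonzero weight, because $\mu$ has nonzero weight transversally to $\Delta$ on the normalization of $F_2$.

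The spaces $\Lambda_1\ne\Lambda_2$ are Lagrangian for both forms. Thus $\omega'(n_1,n_2)=c\,\omega(n_1,n_2)\ne0$, where $c$ is a rational function on a finite cover of $\Delta$. Near any point of $F$, identify $Y$ and $Y'$ by a biholomorphism extending the identity of $F$. Then $\omega^{-1}\omega'$ preserves $\Lambda_1$ and $\Lambda_2$, and $c$ is one of its eigenvalues. So $c$ is bounded, and hence constant. Since $\tilde\lambda$ scales $\omega$ as $\lambda'$ scales $\omega'$, the action $\mu$ preserves $\omega'(n_1,n_2)$. This contradicts the weights of $n_1$ and $n_2$, and proves the claim.

Next let $Q\subset F$ be a component of the fixed locus of $\lambda'$. Take the Nash blow-up of a component of $F$ containing $Q$. On it, the tautological bundle $\mathcal{T}$ is a Lagrangian subbundle of the pullbacks of both $T_Y$ and $T_{Y'}$. Both pullbacks are thus equivariant extensions of the same twist of $\mathcal{T}^*$ by $\mathcal{T}$. Some projective subvariety of the fixed locus of the blow-up maps onto $Q$, and pullback to it is injective on $H^*(Q,\mathbb{Q})$. Hence the weight subbundles of $T_Y|_Q$ and $T_{Y'}|_Q$ have the same Chern characters.

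In particular, each $Q$ is a component of the fixed locus of $\tilde\lambda$, and one of them has an open cell in $Y$. So $\tilde\lambda$ is conical and has the same fixed locus as $\lambda'$. The higher cohomology of $\cO_Y$ and $\cO_{Y'}$ vanishes. The Lefschetz formula \cite{T} now shows that $R$ and $R'$ have the same Hilbert series for these actions. By (\ref{eq:incl}), we get $\gr R'=R$.

Let $\tilde\eu$ and $\eu'$ generate $\tilde\lambda$ and $\lambda'$. The field $\eu-\tilde\eu/\ell'$ preserves $\omega$ and commutes with both actions. It is thus equal to $H_g$ for some $g\in R_1$ of $\tilde\lambda$-weight $\ell'$. Lift $g$ to an element $g'\in R'$ of $\lambda'$-weight $\ell'$ that vanishes on $Z$. The derivation $\eu'/\ell'+H_{g'}$ preserves the filtration and the finite-dimensional weight spaces of $R'$, and acts on $\gr_mR'$ by $m$. Its eigenspaces give an isomorphism of algebras $R'\cong\gr R'=R$.
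\qed

\vspace{3mm}

Let $x$ be a nilpotent element of a simple Lie algebra $\mathfrak{g}$, and let $\mathcal{S}$ be the Slodowy slice at $x$ in the nilpotent cone. The Springer resolution restricts to a symplectic resolution of $\mathcal{S}$. Its reduced central fiber is the Springer fiber $F_x$.

\begin{thm}\label{thm:slice}
Assume that $x$ is even, or that $\mathfrak{g}$ is of type $\mathbf{A}$. Let $Y'\to X'$ be a symplectic resolution with $\dim X'=\dim\mathcal{S}$, whose reduced fiber over $x'$ is isomorphic to $F_x$. Then $(X',x')\cong(\mathcal{S},x)$.
\end{thm}

{\em Proof.} In both cases $x$ admits an even good grading \cite{EK}. A graded complement to $[\mathfrak{g},x]$ gives a transversal slice with the same germ as $\mathcal{S}$. On it the Kazhdan action has positive even weights, and the symplectic form has weight two. Halving the weights gives a conical resolution of weight one.

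It remains to check condition (i), for which we adapt an argument of Spaltenstein. The variety $F_x$ is equidimensional, and any two of its points are joined by a chain of lines in $F_x$ \cite[Ch. II, \S1]{S}. Here a line is a fiber of $G/B\to G/P_\alpha$ for a simple root $\alpha$.

Let such a line meet a component $C$ at $p$, without being contained in $C$. The points of $C$ whose $\alpha$-line lies in $F_x$ form the zero set of a section of a line bundle. Let $\Delta$ be a component of this set through $p$. The $\alpha$-lines meeting $\Delta$ sweep out an irreducible subvariety of $F_x$ that is not contained in $C$. So $\Delta$ is a divisor of $C$, and this subvariety is a component of $F_x$ containing $\Delta$ and the line. Following chains of lines, we see that $F_x$ is connected in codimension one.
\qed

\begin{rem}
The fibers treated in \cite{Y} are identified there with the Springer fibers of the sub-subregular elements of types ADE. In type $\mathbf{D}_m$ these elements have Jordan types $[2m-3,1^3]$ and $[2m-5,5]$, the latter being replaced by $[4,4]$ when $m=4$. In type $\mathbf{E}$ their labels are $D_5$, $E_7(a_2)$ and $E_8(a_2)$. All of them are even \cite{CM}. Hence Theorem \ref{thm:slice} contains the main theorem of \cite{Y}.

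Our projectivity convention costs nothing here. A proper symplectic resolution with a projective fiber is projective over an analytic neighborhood of the point, because $R^i\pi'_*\cO=0$ for $i>0$ allows an ample class to extend from the fiber. This is all that the proofs use.
\qed
\end{rem}

\end{document}
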